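# Finite and infinite Schur σ-groups of type (3,3) for p = 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $p=3$, Schur σ-groups of Zassenhaus type $(3,3)$ fall into 13 types. Ahlqvist and Pink showed that the groups of ten types are 3-adic analytic, and Luo deduced that the corresponding class field towers are finite. We treat the three remaining types. We extend analyticity and finiteness to an explicit proportion of each. We also show that each contains a set of positive measure of virtually Golod–Shafarevich groups. Hence McLeman's $(3,3)$-conjecture is incompatible with the Boston–Bush–Hajir heuristic. We disprove its function field analogue unconditionally.

## 1. Introduction

Let $K$ be an imaginary quadratic field and $p$ an odd prime. Let $G_K$ be the Galois group of the maximal unramified pro-$p$ extension of $K$. McLeman [McL, Conj. 2.9] conjectured that a two-generator group $G_K$ is finite if and only if it has Zassenhaus type $(3,3)$. The "only if" part is false [AC]. By *McLeman's conjecture* we mean the "if" part.

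Let $F$ be the free pro-$p$ group on $x,y$, and let $\sigma$ be the automorphism inverting $x$ and $y$. An element $g$ is *odd* if $\sigma(g)=g^{-1}$. Write $D_n$ for the Zassenhaus filtration. The two-generator *weak Schur σ-groups* are the groups
$$G=F/\langle\!\langle r_1,r_2\rangle\!\rangle,\qquad r_1,r_2\in D_2(F)\text{ odd}.$$
The $r_i$ automatically lie in $D_3(F)$. The group $G$ has *type $(3,3)$* if they are linearly independent modulo $D_4(F)$. It is *strong* if every open subgroup has finite abelianization. Every two-generator $G_K$ is a strong Schur σ-group [KV], [PR].

All probabilities below refer to choosing $r_1,r_2$ independently and uniformly among the odd elements of $D_2(F)$. This is the measure of Boston–Bush–Hajir [BBH], [BW, §3] and Pink–Rubio [PR], conditioned on having two generators. Almost all groups are strong [PR, Thm. 11.4].

### Previous results

* For $p>3$, Pink [Pi] proved that an infinite strong group of type $(3,3)$ is an open subgroup of a form of $\mathrm{PGL}_2$ over $\mathbb Q_p$. He deduced that almost all groups of type $(3,3)$ are finite.
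* For $p=3$, say that $G$ has *type $i$* if $G/D_4(G)\cong\mathtt{SmallGroup}(243,i)$. Thirteen values of $i$ occur. Using a computer, Ahlqvist and Pink [AP, Prop. 9.2] proved Pink's two statements for the ten types with $i\notin\{3,9,13\}$.
* Using Zhang's modularity results [Zh], Luo [Luo, Thms. 1.9, 1.10] proved McLeman's conjecture for $p>3$, and for those ten types when $p=3$. He records that types $3,9,13$ remain open.

### New results

From now on $p=3$.

**Theorem A.** *Let $G$ be a weak Schur σ-group of type $(3,3)$, and consider the condition*
$$D_7(G)=D_8(G).\tag{$*$}$$

1. *Condition $(*)$ holds for every group of the ten types. Within types $3$, $9$, $13$ it holds with probability $4/9$, at least $7/9$, and $2/3$, respectively.*
2. *If $(*)$ holds, then $G$ is 3-adic analytic of dimension at most $6$. If $G$ is also strong and infinite, it has a representation into $\mathrm{SL}_2(E)$ with infinite image, for some finite extension $E/\mathbb Q_3$.*
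3. *Almost all groups satisfying $(*)$ are finite. Every tower group $G_K$ of type $(3,3)$ satisfying $(*)$ is finite.*

**Theorem B.** *For each $i\in\{3,9,13\}$ there are a weak Schur σ-group $G_0$ of type $i$ and an integer $n\ge4$ with the following property. Every weak Schur σ-group $G$ with $G/D_n(G)\cong G_0/D_n(G_0)$ has an open Golod–Shafarevich subgroup. In particular, $G$ is infinite and not 3-adic analytic.*

*Within each of the types $3$ and $13$, the probability of not being 3-adic analytic is at least $1/27$.*

| Type | Share of type $(3,3)$ | Probability of being finite | Probability of being non-analytic |
|---|---|---|---|
| the ten types | $117/130$ | $1$ | $0$ |
| $3$ | $6/130$ | $\ge 4/9$ | $\ge1/27$ |
| $9$ | $3/130$ | $\ge 7/9$ | $>0$ |
| $13$ | $4/130$ | $\ge 2/3$ | $\ge 1/27$ |

Thus both conclusions of Ahlqvist–Pink fail for each of the three remaining types. The part of type $(3,3)$ on which McLeman's conjecture is proved grows from measure $9/10$ to at least $187/195$. A random group of type $(3,3)$ is infinite with probability between $1/351$ and $8/195$. Since the condition in Theorem B depends on a finite quotient, the Boston–Bush–Hajir heuristic predicts a positive proportion of counterexamples to McLeman's conjecture.

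Over function fields we prove this prediction. A quadratic extension $K/\mathbb F_q(t)$ is *imaginary* if it ramifies at $\infty$. For such $K$, let $G_K$ be the Galois group of the maximal unramified pro-3 extension that splits completely at $\infty$.

**Theorem C.** *Let $q\equiv5\pmod 6$ be a sufficiently large prime power, and let $i\in\{3,9,13\}$. Among imaginary quadratic extensions of $\mathbb F_q(t)$, ordered by discriminant, those with $G_K$ infinite, of type $(3,3)$ and of type $i$ have positive lower density.*

We do not exhibit a number field violating McLeman's conjecture. The assertion about $G_K$ in Theorem A(3) uses [Luo, Thm. 1.6], and nothing else depends on that paper. No computer calculation is used, except that [AP] supplies the library labels $3,9,13$.

## 2. Preliminaries

Put $k=\mathbb F_3$. Subgroups are closed, and $\Phi=D_2$ is the Frattini subgroup. We write $d(\cdot)$ and $r(\cdot)$ for the generator and relation ranks. A σ-group is a pro-3 group with an action of $\{1,\sigma\}$, and $S^-$ denotes the set of odd elements of $S$.

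### Standard facts

Let $G$ be a finitely generated pro-3 group, and let $\mathfrak m_G$ be the augmentation ideal of $k[[G]]$.

**(F1)** We have $D_n(G)=\{g:g-1\in\mathfrak m_G^n\}=\prod_{i3^j\ge n}\gamma_i(G)^{3^j}$. The sum $L=\operatorname{gr}G=\bigoplus D_n/D_{n+1}$ is a restricted Lie algebra generated by $L_1$. Its restricted enveloping algebra is $\operatorname{gr}k[[G]]$. The restricted enveloping algebra of any graded restricted Lie algebra $L$ contains $L$ and has Hilbert series $\prod_n(1+t^n+t^{2n})^{\dim L_n}$. See [DDMS, Chs. 11–12] and [Qu].

**(F2)** If $D_n(G)=D_{n+1}(G)$ for some $n$, then $G$ is 3-adic analytic [DDMS, Thm. 11.4]. If $G$ is analytic, then $\dim\mathfrak m_G^n/\mathfrak m_G^{n+1}$ grows at most polynomially.

**(F3)** Suppose $G=P/\langle\!\langle w_1,\dots,w_l\rangle\!\rangle$, with $P$ free of rank $d$ and $w_j\in D_{n_j}(P)$, $n_j\ge2$. Suppose that
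$$1-dt+\textstyle\sum_j t^{n_j}\le0\quad\text{for some }t\in(0,1).$$
By the Golod–Shafarevich inequality, the Hilbert series of $\operatorname{gr}k[[G]]$ diverges at $t$. So $G$ is not analytic, and in particular it is infinite. If the displayed inequality is strict, we call $G$ *Golod–Shafarevich*. See [Er].

### Random relations

Put $V=\operatorname{gr}_1F$ and $\mathcal L=\operatorname{gr}F$. Then $\sigma$ acts on $\mathcal L_n$ by $(-1)^n$, and $\dim\mathcal L_3=4$. The *relation plane* $R\subset\mathcal L_3$ of a presentation of type $(3,3)$ is the span of the leading forms of $r_1,r_2$.

There are $130$ planes, and they are equally likely. The types correspond to the $\mathrm{GL}(V)$-orbits of planes. The group $\operatorname{Aut}_\sigma(F)$ of σ-equivariant automorphisms preserves the measure and maps onto $\mathrm{GL}(V)$.

Under a surjection of finite σ-groups with kernel $N$, every odd element has exactly $|N^-|$ odd preimages [Pi, Prop. 3.3].

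**Lemma 2.1.**

1. *Let $F/N_0$ have type $(3,3)$ with plane $R$, and let $n\ge4$. If $r_1,r_2\in N_0D_n(F)$ have leading forms spanning $R$, they normally generate $N_0D_n(F)$ modulo $D_n(F)$.*
2. *The distribution of $G$, conditioned on the leading forms of $r_1,r_2$ being a given basis of $R$, depends only on the type.*
3. *Let $\pi:F\to Q$ be a surjection onto a finite σ-group, and let $r^0\in D_3(F)$ be odd. If $r$ is uniform among the odd elements of $r^0D_4(F)$, then $\pi(r)$ is uniform among the $|D_4(Q)^-|$ odd elements of $\pi(r^0)D_4(Q)$.*

*Proof.* (1) Put $N'=N_0D_n(F)$. The space $N'/N'^3[N',F]D_n(F)$ has dimension at most two and maps onto $R$. So $r_1,r_2$ span it, which gives the claim.

(2) By (1), $\langle\!\langle r_1,r_2\rangle\!\rangle D_n(F)=N'$ if and only if $r_1,r_2\in N'$. Every element of $R$ has the same number of odd preimages in $N'/D_n(F)$. Hence the probability of this event does not depend on the basis. Now use $\operatorname{Aut}_\sigma(F)$ to move $R$ within its orbit.

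(3) Count odd preimages under the surjection from $F$ onto the fibre product of $F/D_4(F)$ and $Q$ over $Q/D_4(Q)$. ∎

To compute probabilities within a type, we may therefore fix convenient leading forms.

## 3. The relation plane and its syzygies

Put $\operatorname{sh}(g)=(g-g^{-1})/2$, $X=\operatorname{sh}(x)$ and $Y=\operatorname{sh}(y)$. Then $k[[F]]=k\langle\!\langle X,Y\rangle\!\rangle$, and $\sigma$ negates $X$ and $Y$. Let
$$T=k\langle X,Y\rangle,\qquad B=T/(R),\qquad \Lambda=\mathcal L/(R).$$
Thus $B$ is the restricted enveloping algebra of $\Lambda$.

In characteristic three, $[X,[X,Y]]=X^2Y+XYX+YX^2$. So $\mathcal L_3$ is exactly the space of symmetric tensors in $V^{\otimes3}$, which is dual to $\operatorname{Sym}^3V^*$. The annihilator $R^\perp$ is a pencil of binary cubics.

Call $R$ *exceptional* if $R^\perp=\varphi V^*$ for a quadratic form $\varphi$, and *regular* otherwise. The 13 exceptional planes form three orbits:

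| $\varphi$ | Number of planes | Representative |
|---|---|---|
| split | 6 | $R=\langle X^3,Y^3\rangle$ |
| anisotropic | 3 | $R\otimes\mathbb F_9=\langle\xi^3,\eta^3\rangle$ |
| square | 4 | $R=\langle X^3,[X,[X,Y]]\rangle$ |

Here $\xi,\eta$ is a basis of $V\otimes\mathbb F_9$ consisting of Galois conjugate vectors. Put
$$W=(V\otimes R)\cap(R\otimes V)\subset V^{\otimes4}.$$

**Lemma 3.1.** *If $R$ is regular, then $\Lambda_4=0$. If $R$ is exceptional, then $\dim W=2$, $\dim B_5=16$, and*
$$(\dim\Lambda_1,\dots,\dim\Lambda_7)=(2,1,2,1,2,3,4).$$

*Proof.* An element of $W$ is symmetric in its first three and in its last three positions, so it is symmetric. Hence $W$ is the annihilator of $V^*R^\perp\subset\operatorname{Sym}^4V^*$.

A kernel element of the multiplication map $V^*\otimes R^\perp\to\operatorname{Sym}^4V^*$ is a relation $X^*g_1+Y^*g_2=0$. Such a relation forces $(g_1,g_2)=(Y^*\varphi,-X^*\varphi)$. Therefore $\dim W=1$ for regular $R$, and $\dim W=2$ for exceptional $R$. We have $\dim B_4=8+\dim W$, while (F1) gives $\dim B_4=9+\dim\Lambda_4$. This settles the regular case.

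In the split and anisotropic cases, after extending scalars, $B$ has as basis the words in two letters that contain no cube of a letter. In the square case the rewriting rules are $X^3\to0$ and $X^2Y\to-XYX-YX^2$. All overlaps resolve, because
$$X(X^2Y)\to-X^2YX-XYX^2\to YX^3\to0.$$
So the words avoiding $X^3$ and $X^2Y$ form a basis. In all three cases the Hilbert series of $B$ is
$$\frac{1+t+t^2}{1-t-t^2}=1+2t+4t^2+6t^3+10t^4+16t^5+26t^6+42t^7+\cdots.$$
The dimensions of the $\Lambda_n$ follow from (F1). ∎

Now let $G=F/\langle\!\langle r_1,r_2\rangle\!\rangle$ have plane $R$, and put $L=\operatorname{gr}G$. The series $\operatorname{sh}(r_i)$ is a unit multiple of $r_i-1$ and has only terms of odd degree. Taking linear combinations of these two series, we obtain defining relations for $k[[G]]$ of the form
$$f(\rho)=\rho+h(\rho)+(\text{terms of degree}\ge7),\qquad\rho\in R,$$
where $h:R\to T_5$ is linear. For $w=\sum v_i\otimes\rho_i\in W$, define
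$$\delta(w)=\sum[v_i,h(\rho_i)]\in B_6.$$

**Lemma 3.2.** *We have $L_n=\Lambda_n$ for $n\le5$. Moreover $\delta(W)\subset\Lambda_6$ and $L_6=\Lambda_6/\delta(W)$. If $R$ is exceptional, then $L_7=\Lambda_7/[V,\delta(W)]$.*

*Proof.* Write $\operatorname{gr}k[[G]]=T/J$. Extend $f$ and $h$ to bimodule maps on $T\otimes R\otimes T$. Let $\mu:T\otimes R\otimes T\to T$ be multiplication, and let $Z_n$ be its kernel in degree $n$.

Every element of the relation ideal has the form $f(z_3+z_4+\cdots)$, with $z_n$ homogeneous of degree $n$. If its cubic term vanishes, then $z_3=0$. Its terms of degrees $4,5,6,7$ are then
$$\mu(z_4),\quad \mu(z_5),\quad \mu(z_6)+h(z_4),\quad\mu(z_7)+h(z_5).$$
Therefore $J_n=(R)_n$ for $n\le5$, and $J_n=(R)_n+h(Z_{n-2})$ for $n=6,7$.

Since the elements of $W$ are symmetric, $Z_4$ consists of the elements
$$\sum(v_i\otimes\rho_i\otimes1-1\otimes\rho_i\otimes v_i)\qquad\text{with}\quad\sum v_i\otimes\rho_i\in W.$$
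So $h(Z_4)$ has image $\delta(W)$ in $B$.

Let $I$ be the kernel of $\Lambda\to L$. By (F1), $T/J=B/BIB$. Hence $I_n=0$ for $n\le5$, and $I_6=\delta(W)$.

If $R$ is exceptional, then $\dim Z_5=24-(32-16)=8$. The subspaces $VZ_4$ and $Z_4V$ each have dimension four. They intersect trivially, as one sees by projecting to $V^{\otimes2}\otimes R\otimes1$. So they span $Z_5$. Thus $T/J$ agrees with $B/(\delta(W))$ through degree seven, and $I_7=[V,\delta(W)]$. ∎

**Corollary 3.3.** *If $R$ is exceptional, then $d(\Phi(G))\ge4$.*

*Proof.* Since $D_2/D_3$ is cyclic, $[D_2,D_2]=[D_2,D_3]\subset D_5$. Also $D_2^3\subset D_6$. So $D_2/D_5$ is elementary abelian, of rank $1+2+1$. ∎

For the ten types, $d(\Phi(G))\le3$ by [AP, §9]. Hence the three exceptional orbits are the three remaining types. The masses of types $3,9,13$ listed in [AP, §11] are in the ratio $6:3:4$. So **type 3 is split, type 9 is anisotropic, and type 13 is square**.

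## 4. Proof of Theorem A

Condition $(*)$ says that $L_7=0$. Let $M\subset L$ be the ordinary Lie subalgebra generated by $L_1$. Then $L$ is spanned by the $3^j$-th powers ($j\ge0$) of homogeneous elements of $M$, and $[L,L]\subset M$. In particular, $L_n=M_n$ when $3\nmid n$.

### 4.1 Regular planes

Here $M_4=0$, so $M_n=0$ for all $n\ge4$. Thus $L_4=L_5=L_7=0$ and $\dim L_6\le1$. In particular $(*)$ holds.

For $n\ge4$, the space $L_n$ is spanned by classes of cubes of elements of $D_2$. Hence $D_4\subset D_2^3$, so $\Phi(G)$ is powerful with three generators. This recovers by hand the fact that [AP] obtain by computer.

### 4.2 Types 3 and 9

In type 3 put $(\xi,\eta)=(X,Y)$. In type 9 extend scalars to $\mathbb F_9$. We compute in $\Lambda\subset B$, where $\xi^3=\eta^3=0$. Put
$$\partial=\operatorname{ad}\xi,\quad\partial'=\operatorname{ad}\eta,\quad a=[\xi,\eta],\quad b=\partial a,\quad c=\partial'a.$$
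From $\partial^3=\partial'^3=0$ and $[\partial,\partial']=\operatorname{ad}a$ we get
$$\partial b=\partial'c=0,\qquad e:=\partial c=\partial'b,\qquad\partial e=[a,b],\qquad\partial'e=-[a,c].$$
It follows that $\partial[a,b]=\partial'[a,c]=0$. Put $\omega=\partial[a,c]$ and $\omega'=\partial'[a,b]$. Then
$$\partial\omega'=[a,[a,b]]=\partial(a^3),\qquad \partial'\omega=-[a,[a,c]]=-\partial'(a^3).\tag{4.1}$$
The following sets therefore span, and by Lemma 3.1 they are bases:
$$\Lambda_5:\ [a,b],\,[a,c];\qquad\Lambda_6:\ a^3,\,\omega,\,\omega';\qquad\Lambda_7:\ \partial\omega,\,\partial\omega',\,\partial'\omega,\,\partial'\omega'.$$

The space $W$ is spanned by $\xi^4$ and $\eta^4$. So $\delta(W)$ is spanned by $\delta_1=\partial h(\xi^3)$ and $\delta_2=\partial'h(\eta^3)$. Since $\partial^3=0$ on all of $B$, we have $\partial^2\delta_1=0$.

The operator $\partial^2$ kills $\omega$ and $a^3-\omega'$. It does not kill $a^3$, because the nonzero word $\xi^2\eta\xi^2\eta\xi\eta$ has coefficient $-1$ in $\partial^2(a^3)=\xi^2a^3+\xi a^3\xi+a^3\xi^2$. Arguing symmetrically for $\delta_2$, we find scalars $\kappa,\kappa',\alpha,\alpha'$ with
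$$\delta_1=\kappa(a^3-\omega')+\alpha\omega,\qquad\delta_2=\kappa'(a^3+\omega)+\alpha'\omega'.$$
By (4.1),
$$\begin{aligned}\partial\delta_1&=\alpha\,\partial\omega,&\partial\delta_2&=\kappa'\partial\omega+(\alpha'+\kappa')\partial\omega',\\ \partial'\delta_1&=(\alpha-\kappa)\partial'\omega-\kappa\,\partial'\omega',\quad&\partial'\delta_2&=\alpha'\partial'\omega'.\end{aligned}$$
Lemma 3.2 now gives
$$L_7=0\iff\alpha\alpha'(\alpha-\kappa)(\alpha'+\kappa')\ne0.\tag{4.2}$$

It remains to find the distribution of these scalars. Fix odd reference relations $r_1^0,r_2^0$ with the prescribed leading forms, and let $h_0$ be their map $h$. The group $D_3(F)/D_6(F)$ is abelian, and $(D_4/D_6)^-=D_5/D_6$. So $r_i$ is uniform in $r_i^0D_5/D_6$. Since $\operatorname{sh}(r_i)\equiv r_i-1$ modulo terms of degree at least six,
$$h-h_0\text{ is uniform in }\operatorname{Hom}_k(R,\mathcal L_5).\tag{4.3}$$
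This holds for every plane $R$.

In type 3, take $(r_1^0,r_2^0)=(x^3,y^3)$. Since $\operatorname{sh}(x^3)=X^3$ and $\operatorname{sh}(y^3)=Y^3$, we have $h_0=0$. Thus $\kappa=\kappa'=0$, and $\alpha,\alpha'$ are independent and uniform in $\mathbb F_3$. So (4.2) holds with probability $4/9$.

In type 9, $(h-h_0)(\xi^3)$ is uniform in $\mathcal L_5\otimes\mathbb F_9$. Thus $\kappa$ is constant and $\alpha$ is uniform in $\mathbb F_9$. Galois conjugation negates $a$, exchanges $\omega$ with $\omega'$, and exchanges $\delta_1$ with $\delta_2$. Hence $\alpha'=\bar\alpha$ and $\kappa'=-\bar\kappa$. Condition (4.2) becomes $\alpha\notin\{0,\kappa\}$, which has probability at least $7/9$.

### 4.3 Type 13

Put $\rho_1=X^3$ and $\rho_2=[X,[X,Y]]$. In $\Lambda$ put
$$\partial=\operatorname{ad}X,\quad\partial'=\operatorname{ad}Y,\quad a=[X,Y],\quad c=\partial'a,\quad z=Y^3.$$
Then
$$\partial a=\partial c=\partial'z=0,\qquad e:=\partial'c=\partial z,\qquad\partial e=[a,c],\qquad\partial'e=-[a,z].$$
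So $[a,c],[a,z]$ is a basis of $\Lambda_5$. Next,
$$\partial[a,c]=0,\qquad\omega:=[a,e]=\partial[a,z]=\partial'[a,c],\qquad\omega':=[c,z]=\partial'[a,z].$$
Thus $a^3,\omega,\omega'$ is a basis of $\Lambda_6$. These elements have degrees $3,2,1$ in $X$, and
$$\partial(a^3)=0,\qquad\partial'(a^3)=[a,[a,c]]=\partial\omega.\tag{4.4}$$

As reference relations take
$$x^3\quad\text{and}\quad s^0=\sigma(g)g^{-1},\qquad\text{where }g=[x,[x,y]].\tag{4.5}$$
The element $s^0$ is odd and has leading form $-2\rho_2=\rho_2$. It lies in the commutator subgroup of $\langle\!\langle x\rangle\!\rangle$. Hence $h_0(\rho_1)=0$, and every monomial of $h_0(\rho_2)$ has $X$-degree at least two.

The space $W$ is spanned by $X\otimes\rho_1$ and $X\otimes\rho_2+Y\otimes\rho_1$. By Lemma 3.2 applied to the reference relations, $\partial h_0(\rho_2)$ lies in $\Lambda_6$. It has $X$-degree at least three, so it is a multiple of $a^3$.

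By (4.3), the coefficient $\alpha$ of $[a,z]$ in $h(\rho_1)\in\Lambda_5$ is uniform in $k$. The two generators of $\delta(W)$ are
$$\delta_1=\partial h(\rho_1)=\alpha\omega,\qquad\delta_2=\partial h(\rho_2)+\partial'h(\rho_1)\in\alpha\omega'+\langle\omega,a^3\rangle.$$

If $\alpha=0$, then $\dim L_7\ge4-2>0$. If $\alpha\ne0$, then $\omega=0$ in $L$, and $L_6$ is spanned by $a^3$. In that case (4.4) gives $L_7=0$. So $(*)$ has probability $2/3$. This proves part (1).

### 4.4 Analyticity

Assume $L_7=0$. By (F2), $G$ is analytic. If $R$ is exceptional, then $\dim\Lambda_7=4$ and Lemma 3.2 force $\dim\delta(W)=2$, so $\dim L_6=1$. Together with §4.1, this gives in all cases
$$\nu:=\dim L_3+\dim L_4+\dim L_5+\dim L_6\le6.$$

We have $M_n=0$ for $n\ge7$. Hence $L_n=0$ if $n\ge7$ and $3\nmid n$. For $j\ge3$, the cube map $L_j\to L_{3j}$ is additive, because Jacobson's correction terms lie in $M_{3j}=0$. Its image spans $L_{3j}$, so it is surjective. Therefore
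$$\log_3[G:D_n(G)]\le\nu\log_3n+O(1).$$

Let $U$ be an open normal uniform subgroup of $G$. Choose $l$ with $\mathfrak m_G^l\subset\mathfrak m_Uk[[G]]$. Then $D_{l3^j}(G)\subset D_{3^j}(U)=U^{3^j}$, and $U^{3^j}$ has index $3^{j\dim G}$ in $U$. Letting $j\to\infty$ gives $\dim G\le\nu\le6$.

Suppose $G$ is strong and infinite. Its Lie algebra is then nonzero and perfect. Its maximal semisimple quotient $\mathfrak s$ is nonzero of dimension at most six. Over some finite extension $E/\mathbb Q_3$, it therefore becomes $\mathfrak{sl}_2$ or $\mathfrak{sl}_2\times\mathfrak{sl}_2$.

A pro-3 group cannot interchange two factors. So the adjoint action on one factor gives a homomorphism $G\to\mathrm{PGL}_2(E)$ with infinite image. The kernel and cokernel of $\mathrm{SL}_2(E)\to\mathrm{PGL}_2(E)$ are finite 2-groups, so this homomorphism lifts to $\mathrm{SL}_2(E)$. This proves part (2).

### 4.5 Finiteness

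We use the following theorem of Luo [Luo, Thm. 1.6]. If $K$ is imaginary quadratic of $p$-class rank at most two, with $p$ odd, then every continuous representation $G_K\to\mathrm{GL}_2(A)$ has finite image. Here $A$ is any complete Noetherian local ring with finite residue field of characteristic $p$.

Take $A=\mathcal O_E$. Since $G_K$ is strong, part (2) shows that $G_K$ is finite whenever it satisfies $(*)$.

For the measure statement, it suffices to show that the infinite strong groups satisfying $(*)$ form a null set. For such a group $G$, let $Q$ be its image in $\operatorname{Aut}(\mathfrak s)$. This is a compact open subgroup with trivial centre, and $\sigma$ descends to it.

There are only countably many possibilities for $\mathfrak s$, and hence for $Q$. The action of $\sigma$ on $Q$ is unique up to conjugacy [AP, Prop. 4.3]. So we may fix $(Q,\sigma)$.

Since $\mathfrak s$ is nonabelian, $\sigma\ne-1$ on $\mathfrak s$. The fixed group $Q^\sigma$ is therefore infinite. It acts faithfully on $Q$ by conjugation, so $|\operatorname{Aut}_\sigma(Q/D_n(Q))|\to\infty$.

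For the Boston–Bush–Hajir measure, the expected number of σ-surjections onto a finite σ-group generated by odd elements is $1$ [BW, Thm. 1.3]. The groups admitting a σ-surjection onto $Q$ thus have measure at most $1/|\operatorname{Aut}_\sigma(Q/D_n(Q))|$ for every $n$. They form a null set, which proves part (3). ∎

## 5. Proof of Theorem B

### 5.1 Openness

**Lemma 5.1.** *Suppose a two-generator weak Schur σ-group $G_0$ has an open Golod–Shafarevich subgroup $U_0$. Then, for some $n$, so does every weak Schur σ-group $G$ with $G/D_n(G)\cong G_0/D_n(G_0)$.*

*Proof.* Choose a presentation $U_0=P/S_0$ as in (F3), with relations $w_j$ and $1-dt+\sum t^{n_j}=-\varepsilon<0$. Choose $m\ge2$ such that $m\ge n_j$ for all $j$ and $2[G_0:U_0]t^m<\varepsilon$. Write $G_0=F/N_0$, and let $\tilde U\subset F$ be the preimage of $U_0$. Choose $n\ge4$ with $D_n(F)\subset D_m(\tilde U)$.

Given $G$, write $G=F/N$ with $ND_n(F)=N_0D_n(F)$. The subgroup $U=\tilde U/N$ satisfies $U/D_m(U)\cong U_0/D_m(U_0)$. So $U=P/S$ with $SD_m(P)=S_0D_m(P)$. Choose $w_j'\in S$ congruent to $w_j$ modulo $D_m(P)$. Then
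$$S=\langle\!\langle w_j'\rangle\!\rangle\,(S\cap D_m(P)).$$
Hence $S$ is normally generated by the $w_j'$ and at most $r(U)$ elements of $D_m(P)$. By Reidemeister–Schreier, $r(U)\le2[G:U]=2[G_0:U_0]$. So $U$ is Golod–Shafarevich. ∎

For the first assertion of Theorem B it now suffices to find one example of each type.

### 5.2 Type 9

Consider the Fibonacci group
$$\Pi=\langle g_j\ (j\in\mathbb Z/8)\mid g_jg_{j+1}=g_{j+2}\rangle,$$
and let $G_0$ be its pro-3 completion. Helling, Kim and Mennicke [HKM] proved that $\Pi$ is the fundamental group of a closed orientable 3-manifold. By Heegaard splittings, every finite index subgroup of $\Pi$ has a presentation with equally many generators and relations. An open normal subgroup of $G_0$ is the pro-3 completion of its preimage in $\Pi$. Hence
$$r(U)\le d(U)\quad\text{for every open normal subgroup }U\subset G_0.\tag{5.1}$$

Let $\theta$ be the automorphism $g_j\mapsto g_{j+1}$. Modulo $\tau^2-\tau-1$ we have $\tau^8-1=3(7\tau+4)$, and $7\tau+4$ is a 3-adic unit. Therefore
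$$G_0^{\rm ab}=\mathbb Z_3[\tau]/(\tau^2-\tau-1,\ \tau^8-1)=\mathbb F_9.$$
On this group $\theta$ acts as multiplication by $\tau$, and $\tau^4=-1$.

Put $\sigma=\theta^4$. This is an involution acting as $-1$ on $H^1(G_0,k)$. The Bockstein map $H^1(G_0,k)\to H^2(G_0,k)$ is injective, because $G_0^{\rm ab}$ has exponent three. By (5.1) it is bijective. So $H^1$ and $H^2$ are both two-dimensional, with $\sigma$ acting as $-1$. Thus $G_0$ is a two-generator weak Schur σ-group [AP, §4].

Because $G_0^{\rm ab}$ has exponent three, the leading forms of the relations span a complement $R$ to $[V,[V,V]]$ in $\mathcal L_3$. In particular $G_0$ has type $(3,3)$. The plane $R=\ker(\mathcal L_3\to\operatorname{gr}_3G_0)$ is $\theta$-stable.

Let $\xi,\eta\in V\otimes\mathbb F_9$ be conjugate eigenvectors of $\theta$, with eigenvalues $\tau,\tau^3$. The vectors
$$\xi^3,\quad\eta^3,\quad[\xi,[\xi,\eta]],\quad[\eta,[\xi,\eta]]$$
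have the distinct eigenvalues $\tau^3,\tau,\tau^5,\tau^7$. Hence $R\otimes\mathbb F_9=\langle\xi^3,\eta^3\rangle$, and $G_0$ has type 9.

We finish with a standard argument for 3-manifold groups (compare [Lub], [SW]). By Corollary 3.3, $U=\Phi(G_0)$ has $d:=d(U)\ge4$. By (5.1),
$$d(\Phi(U))\ge\dim\Phi(U)/\Phi(U)^3[\Phi(U),U]\ge d+\binom d2-r(U)\ge6.$$
So $\Phi(U)$ has $d'\ge6$ generators and, again by (5.1), at most $d'$ relations. Since $1-d'/2+d'/4<0$, it is Golod–Shafarevich.

### 5.3 Type 13

Let $r,s$ be random relations congruent modulo $D_4(F)$ to the elements $x^3,s^0$ of (4.5).

A subgroup $U$ of index nine in $G$ has a presentation with 10 generators and 18 relations. So $r(U)\le d(U)+8$. At $t=1/4$,
$$1-d(U)t+r(U)t^2\le\frac{3\,(8-d(U))}{16}.\tag{5.2}$$
Thus $U$ is non-analytic if $d(U)\ge8$, and Golod–Shafarevich if $d(U)\ge9$.

The standard σ-surjection $F\to C_3\wr C_9$, with $x$ mapping to the base group, kills $x^3$ and $s^0$. So $G_0=F/\langle\!\langle x^3,s^0\rangle\!\rangle$ has a subgroup of index nine with $d(U)\ge9$. This is the required example.

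For the probability bound, let $Q$ be the quotient of $C_3\wr C_9$ by its centre. Thus $Q=A\rtimes C_9$ with $A=k[\tau]/(\tau^8)$, where $y$ acts as $1+\tau$. This group has exponent nine. By (F1), $D_n(Q)=\tau^{n-1}A$ for $n\ge4$. The odd part of $D_4(Q)$ comes from degrees 5 and 7, so $|D_4(Q)^-|=9$.

Let $\mathcal E$ be the event that $r$ and $s$ both map to $1$ in $Q$. By Lemma 2.1(3) it has probability $1/81$. On $\mathcal E$, the preimage $U\subset G$ of $A$ has $d(U)\ge8$, so $G$ is non-analytic by (5.2).

For $j=0,1,2$, define $\phi_j\in\operatorname{Aut}_\sigma(F)$ by $x\mapsto y^{3j}xy^{3j}$ and $y\mapsto y$. Each $\phi_j$ preserves the distribution of $(r,s)$ and the isomorphism class of $G$. We have $\phi_j(X)=X+2jY^3+\cdots$. So $s^{-1}\phi_j(s)$ lies in $D_5(F)$ and has class $2j[Y^3,[X,Y]]$.

The element $[Y^3,[X,Y]]$ spans $\operatorname{gr}_5Q\ne0$. Hence the three elements $\phi_j(s)$ have distinct images in $Q$, and the three events $(\phi_jr,\phi_js)\in\mathcal E$ are disjoint. Their union has probability $1/27$.

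### 5.4 Type 3

Let $r\equiv x^3$ and $s\equiv y^3$ modulo $D_4(F)$ be the random relations. Put
$$\Gamma=F/\langle\!\langle y^3\rangle\!\rangle=P\rtimes C_3,$$
where $P$ is free on $x_i=y^{-i}xy^i$ for $i=0,1,2$. A bar denotes the image in $\Gamma$. Let $\mathcal E$ be the event
$$\bar r,\bar s\in D_3(P),\quad\text{and the class of }\bar s\text{ in }\operatorname{gr}_3P\text{ is fixed by }y.$$
It contains $(r,s)=(x^3,y^3)$.

**Step 1: on $\mathcal E$, the group $G$ has a Golod–Shafarevich subgroup of index three.**

Let $\tilde H\subset F$ be the subgroup of index three freely generated by $x_0,x_1,x_2$ and $z=y^3$. The group $F/\Phi(\tilde H)$ has class at most three and exponent nine, and its commutator subgroup has exponent three. Hence $D_4(F)\subset\Phi(\tilde H)$ by (F1). So $r\in\Phi(\tilde H)$, and $s=zv$ with $v\in\Phi(\tilde H)$.

It follows that $x_0,x_1,x_2,s$ also freely generate $\tilde H$. Let $\pi:\tilde H\to P$ fix the $x_i$ and kill $s$. The image $H$ of $\tilde H$ in $G$ is the quotient of $P$ by the five relations
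$$\pi(r),\quad\pi(r^y),\quad\pi(r^{y^2}),\quad\pi(v^{-1}v^y),\quad\pi(v^{-1}v^{y^2}).\tag{5.3}$$

We compare $\pi$ with the bar map, which fixes the $x_i$ and kills $z$. If two homomorphisms $\tilde H\to P$ agree modulo $D_n(P)$, then on $\Phi(\tilde H)$ they agree modulo $D_{n+1}(P)$.

Since $\pi(z)=\pi(v)^{-1}\in D_2(P)$, our two maps agree modulo $D_2(P)$. Therefore $\pi(v)\equiv\bar v=\bar s\equiv1$ modulo $D_3(P)$. So $\pi(z)\in D_3(P)$, and the two maps agree modulo $D_3(P)$. On $\Phi(\tilde H)$ they thus agree modulo $D_4(P)$.

By the definition of $\mathcal E$, the first three relations in (5.3) lie in $D_3(P)$ and the last two lie in $D_4(P)$. The polynomial
$$1-3t+3t^3+2t^4$$
vanishes at $t=1/2$ and has derivative $1/4$ there. It is therefore negative just below $1/2$, and $H$ is Golod–Shafarevich.

**Step 2: $\mathcal E$ has probability at least $1/81$.**

The group $Q=\Gamma/D_3(P)$ has order $3^7$. It maps to the units of the graded algebra $T/((Y^3)+(X)^3)$, where $(X)$ is the two-sided ideal generated by $X$. Put $\partial'=\operatorname{ad}Y$ and $b=[X,\partial'X]$. In that algebra the elements
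$$X,\quad Y,\quad\partial'X,\quad\partial'^2X,\quad b,\quad\partial'b=[X,\partial'^2X],\quad\partial'^2b=[\partial'X,\partial'^2X]$$
are nonzero and have distinct bidegrees. So $\dim\operatorname{gr}_nQ$ is at least $2,1,2,1,1$ for $n=1,\dots,5$. These numbers sum to seven, so they are exact. Thus $D_6(Q)=1$, the element $\partial'^2b$ spans $D_5(Q)$, and $|D_4(Q)^-|=3$.

By Lemma 2.1(3), the conditions $\bar r,\bar s\in D_3(P)$ hold with probability $1/9$. Apply the same lemma to $\Gamma/D_4(P)$. Given these conditions, the class of $\bar s$ is uniform on a subspace $S\subset(\operatorname{gr}_3P)^-$.

On $\operatorname{gr}_3P$, the maps $-\sigma$ and $y$ act by permuting the generators $X_0,X_1,X_2$ by a transposition and a 3-cycle. As an $S_3$-module, $\operatorname{gr}_3P$ is the direct sum of the following three summands.

| Summand | Dimension | Fixed by $-\sigma$ | Fixed by $S_3$ |
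|---|---|---|---|
| span of the $X_i^3$ | 3 | 2 | 1 |
| span of the $[X_i,[X_i,X_j]]$, $i\neq j$ | 6 | 3 | 1 |
| multilinear part | 2 | 1 | 1 |

The first two rows are permutation modules. For the last row, put $J_i=[X_i,[X_{i+1},X_{i+2}]]$, so that $J_0+J_1+J_2=0$. The fixed line of $-\sigma$ is spanned by $J_1-J_2$. In characteristic three this equals $J_2-J_0$, so $y$ fixes it.

The homomorphism $\Gamma\to\mathbb Z/9$ given by $x\mapsto1$, $y\mapsto0$ kills $\bar s$. So $S$ lies in the hyperplane of $(\operatorname{gr}_3P)^-$ where the coefficients of the $X_i^3$ sum to zero. This hyperplane has dimension five and contains the three-dimensional space of $S_3$-invariants. The $y$-fixed vectors therefore have codimension at most two in $S$. Hence $\mathcal E$ has probability at least $1/81$.

**Step 3: three disjoint translates.**

Choose an odd element $w\in D_3(F)$ with leading form $b$. For $j=0,1,2$, define $\phi_j\in\operatorname{Aut}_\sigma(F)$ by $x\mapsto x$ and $y\mapsto w^jyw^j$. Then $s^{-1}\phi_j(s)$ lies in $D_5(F)$ and has class
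$$2j(Y^2b+YbY+bY^2)=2j\,\partial'^2b.$$
So the $\phi_j(s)$ have distinct images in $Q$. As in §5.3, the three events $(\phi_jr,\phi_js)\in\mathcal E$ are disjoint and equally likely. Their union has probability at least $1/27$. This completes the proof of Theorem B. ∎

## 6. Proof of Theorem C

We use two results of Boston and Wood. Let $q\equiv5\pmod6$.

* The groups $G_K$ are Schur σ-groups. In particular, they have presentations with $d(G_K)$ odd generators and $d(G_K)$ odd relations [BW, §3].
* Let $H$ be a finite σ-group generated by odd elements, with $Z(H)^\sigma=1$. Average the number $|\operatorname{Sur}_\sigma(G_K,H)|$ of σ-surjections over the fields $K$ of a given discriminant degree. Take the upper and lower limits as this degree grows. Both tend to $1$ as $q\to\infty$ [BW, Thm. 1.5].

**Removing the hypothesis on the centre.** Let $H$ be any finite σ-group generated by odd elements, and put $Z=Z(H)^\sigma$.

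Suppose $\sigma$ fixes a normal subgroup $N\subset H$ pointwise. For odd $g$ and $u\in N$ we have $u^g=\sigma(u^g)=u^{g^{-1}}$. So $g^2$, and hence $g$, centralizes $N$. Thus $N\subset Z$. Applying this to the preimage of $Z(H/Z)^\sigma$ shows that $Z(H/Z)^\sigma=1$.

Odd elements of $H/Z$ lift uniquely to odd elements of $H$, and $Z\subset\Phi(H)$. Since $G_K$ has odd generators and odd relations, σ-surjections $G_K\to H/Z$ lift uniquely to σ-surjections $G_K\to H$. So the limit statement holds for $H$ too.

**An inequality between moments.** Take $G_0=F/N_0$ and $n$ from Theorem B, and let $R$ be the relation plane of $G_0$. Put $N'=N_0D_n(F)$ and $Q=F/N'$.

For each of the four lines $\ell\subset R$, let $N_\ell$ be the preimage of $\ell$ under $N'\to R$, and put $Q_\ell=F/N_\ell$. This is a two-generator central extension of $Q$ by $C_3$. Here and below $\sigma$ inverts $C_3$.

For $G=G_K$, put
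$$\Delta(G)=|\operatorname{Sur}_\sigma(G,Q)|-\frac1{18}|\operatorname{Sur}_\sigma(G,Q\times C_3)|-\frac19\sum_\ell|\operatorname{Sur}_\sigma(G,Q_\ell)|.$$
We claim that
$$\Delta(G)\le\begin{cases}|\operatorname{Aut}_\sigma(Q)|&\text{if }G/D_n(G)\cong Q,\\0&\text{otherwise.}\end{cases}\tag{6.1}$$

The first case is clear. Suppose that $G/D_n(G)\not\cong Q$, and let $\psi:G\to Q$ be a σ-surjection.

If $d(G)\ge3$, then at least $27-9=18$ characters $\chi:G\to C_3$ do not factor through $\psi$. Each gives a σ-surjection $(\psi,\chi)$ onto $Q\times C_3$. Summing over $\psi$ gives $\Delta(G)\le0$.

If $d(G)=2$, lift the generators of $Q$ to odd elements of $G$. This gives $G=F/N$ with $N\subset N'$. By Lemma 2.1(1), $N$ does not map onto $R$. Hence $N\subset N_\ell$ for some $\ell$, and $\psi$ lifts to $Q_\ell$. Twisting by $\operatorname{Hom}(G,C_3)$ gives nine such lifts, all of them σ-surjections. Again $\Delta(G)\le0$. This proves (6.1).

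As $q\to\infty$, the lower limit of the average of $\Delta(G_K)$ tends to
$$1-\frac1{18}-\frac49=\frac12.$$
By (6.1), for large $q$ the fields with $G_K/D_n(G_K)\cong Q$ have lower density at least $1/(3|\operatorname{Aut}_\sigma(Q)|)$. Their tower groups have type $i$ because $n\ge4$, and they are infinite by Theorem B. ∎

**Remark (heuristic).** By [AP, §11], there are $19298+13288$ imaginary quadratic number fields of type 3 or 13 with $|d_K|<10^8$. Theorem B suggests that about $1200$ or more of them violate McLeman's conjecture. By (5.2), one such field would be certified by an unramified cyclic extension of degree nine whose class group has 3-rank at least eight. We have not carried out this search.

## References

[AC] E. Ahlqvist, M. Carlson, *Massey products in the étale cohomology of number fields*, J. reine angew. Math. 823 (2025), 61–112.

[AP] E. Ahlqvist, R. Pink, *Schur σ-groups of type (3,3) for p=3*, arXiv:2602.09889.

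[BBH] N. Boston, M. R. Bush, F. Hajir, *Heuristics for p-class towers of imaginary quadratic fields*, Math. Ann. 368 (2017), 633–669.

[BW] N. Boston, M. M. Wood, *Non-abelian Cohen–Lenstra heuristics over function fields*, Compos. Math. 153 (2017); arXiv:1604.03433.

[DDMS] J. D. Dixon, M. P. F. du Sautoy, A. Mann, D. Segal, *Analytic pro-p groups*, 2nd ed., Cambridge University Press, 1999.

[Er] M. Ershov, *Golod–Shafarevich groups: a survey*, Internat. J. Algebra Comput. 22 (2012).

[HKM] H. Helling, A. C. Kim, J. L. Mennicke, *A geometric study of Fibonacci groups*, J. Lie Theory 8 (1998), 1–23.

[KV] H. Koch, B. B. Venkov, *The p-tower of class fields for an imaginary quadratic field*, Zap. Naučn. Sem. LOMI 46 (1974), 5–13.

[Lub] A. Lubotzky, *Group presentation, p-adic analytic groups and lattices in SL₂(ℂ)*, Ann. of Math. 118 (1983), 115–130.

[Luo] Y. Luo, *On Boston's unramified conjecture for GL₂ and McLeman's (3,3)-conjecture*, arXiv:2609.37252.

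[McL] C. McLeman, *p-tower groups over quadratic imaginary number fields*, Ann. Sci. Math. Québec 32 (2008), 199–209.

[Pi] R. Pink, *Schur σ-groups of type (3,3)*, arXiv:2505.05580.

[PR] R. Pink, L. Á. Rubio, *A Cohen–Lenstra heuristic for Schur σ-groups*, arXiv:2505.05569.

[Qu] D. Quillen, *On the associated graded ring of a group ring*, J. Algebra 10 (1968), 411–418.

[SW] P. B. Shalen, P. Wagreich, *Growth rates, ℤₚ-homology, and volumes of hyperbolic 3-manifolds*, Trans. Amer. Math. Soc. 331 (1992), 895–917.

[Zh] X. Zhang, *Modular points and dimensions of Eisenstein deformation spaces*, arXiv:2512.21249.
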